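\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A direct proof of the optimality conditions for\\ sharp interface control in a Penrose--Fife model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\begin{abstract}
We give a short proof of the first order optimality conditions obtained by Colli, Marinoschi and Rocca for a nonsmooth control problem governed by a Penrose--Fife system. The difference of two states satisfies an exact duality identity. Together with the convexity of the cost in the state variables and a saddle point argument, this identity yields the conditions directly. The cost is not smoothed and the control-to-state map is not differentiated. The temperature only has to be bounded from below, which follows from one truncation argument. In particular, the initial temperature may be unbounded.

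\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 49K20, 49J20, 82B26.
\end{abstract}

\section{Introduction}

This note deals with the control problem of Colli, Marinoschi and Rocca \cite{CMR}, in which heat is supplied inside a body and through its boundary so as to keep two phases sharply separated. Our purpose is to prove their main result, the optimality conditions of \cite[Theorem~4.6]{CMR}, in a simpler way.

The underlying model is due to Penrose and Fife \cite{PF}. Weak solutions for heat flux laws of the kind used here were constructed in \cite{CL}. Pointwise bounds on the temperature are usually obtained by Moser iteration (see, e.g., \cite{Lau,CMR}). Earlier control problems for the model were treated in \cite{SZ} and, with state constraints, in \cite{HSS}. For the sharp interface problem, the only proof of the optimality conditions known to us is the original one.

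Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary $\Gamma$, and put $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\Gamma$. The absolute temperature $\theta$ and the phase variable $\varphi$ solve
\begin{align}
&\theta_t-\Delta\beta(\theta)+\varphi_t=u &&\text{in }Q,\label{s1}\\
&\varphi_t-\Delta\varphi+\varphi^3-\varphi=\frac1{\theta_c}-\frac1\theta &&\text{in }Q,\label{s2}\\
&-\partial_\nu\beta(\theta)=\alpha(\beta(\theta)-v),\quad \partial_\nu\varphi=0 &&\text{on }\Sigma,\label{s3}\\
&\theta(0)=\theta_0,\quad\varphi(0)=\varphi_0 &&\text{in }\Omega.\label{s4}
\end{align}
Throughout, $\theta_c>0$ is a constant and
\[
\beta(r)=r-\frac1r,\qquad \alpha\in H^1(\Gamma),\qquad 0<\alpha_m\le\alpha\le\alpha_M\ \text{ a.e. on }\Gamma .
\]
Let $j(r)=|r-\theta_c|$ and $H=\partial j$, so that
\begin{equation}\label{graph}
\xi\in H(r)\iff |\xi|\le1\ \text{ and }\ \xi(r-\theta_c)=j(r).
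\end{equation}
Given real numbers $u_m\le u_M$ and $v_m\le v_M$, the controls $(u,v,\eta)$ range over $\K=K_1\times K_2\times K_{[-1,1]}$, where
\begin{gather*}
K_1=\{u\in L^\infty(Q):u_m\le u\le u_M\},\qquad K_2=\{v\in L^\infty(\Sigma):v_m\le v\le v_M\},\\
K_{[-1,1]}=\{\eta\in L^\infty(Q):|\eta|\le1\}.
\end{gather*}
For $\lambda_1,\lambda_2>0$ and $\theta_f\in L^2(Q)$, and with $(\theta,\varphi)$ solving \eqref{s1}--\eqref{s4}, set
\begin{align*}
J(u,v,\eta)&=\lambda_1\int_Q(\theta-\theta_f)^2+\lambda_2\int_Q(\varphi-\eta)^2,\\
R(u,v,\eta)&=\int_Q\big(j(\theta)+\eta\theta_c-\eta\theta\big).
\end{align*}
The sharp interface problem and its approximation, for $\varepsilon>0$, are
\begin{gather}
\text{minimize }J\text{ on }\K\text{ under the constraint }\eta\in H(\theta)\text{ a.e. in }Q,\tag{$P$}\\
\text{minimize }J_\varepsilon:=J+\varepsilon^{-1}R\text{ on }\K.\tag{$P_\varepsilon$}
\end{gather}

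The theorem in question describes every minimizer of $(P_\varepsilon)$ in terms of a dual system. Its proof in \cite{CMR} bounds $\theta$ and $1/\theta$ by two Moser iterations. It then smooths $j$ and adds an adapted penalization, which produces a second family of control problems. For these, the system in variations is solved in a very weak sense and identified with the derivative of the state. Finally the smoothing is removed.

We avoid these steps by three observations.
\begin{itemize}
\item The coefficients of the dual system contain $\theta$ only through $1/\theta$, so no upper bound on $\theta$ is needed. The lower bound follows by testing with $(k-\theta)^+$, because the diffusivity $\beta'(\theta)$ is very large where $\theta$ is small.
\item The difference of two states solves a linear system with bounded coefficients. Its dual gives one identity, which controls both the distance between the states and the increment of the cost.
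\item A saddle point selects the subgradient of $j$, together with the single direction in which the optimality of $(u,v)$ has to be tested.
\end{itemize}
The tools themselves are known. The truncation method is that of De Giorgi and Stampacchia \cite{Sta}. Dual equations whose coefficients are difference quotients are classical in uniqueness proofs for nonlinear diffusion (see \cite{Vaz}), and appear in optimization as intermediate or averaged adjoints \cite{BC,Stu}. Choosing multipliers by a minimax theorem is a standard device of nonsmooth optimization.

The paper is organized as follows. Section~2 treats the state system. Its well-posedness is taken from the literature in \cite{CMR}; we include a proof to cover the variable coefficient $\alpha$. Section~3 contains the existence of minimizers and the convergence of $(P_\varepsilon)$ to $(P)$, and is not used afterwards. The main result is Theorem~4.3 in Section~4. It has the conclusion of \cite[Theorem~4.6]{CMR} under the same hypotheses, except that $\theta_0\in L^\infty(\Omega)$ is dropped.

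\section{Existence and bounds in the state system}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$. Let $V=H^1(\Omega)\subset L^2(\Omega)\subset V'$. Define $A,B:V\to V'$ and $F=F(u,v)\in L^2(0,T;V')$ by
\begin{gather*}
\langle By,z\rangle=\int_\Omega\nabla y\cdot\nabla z,\qquad
\langle Ay,z\rangle=\langle By,z\rangle+\int_\Gamma\alpha yz,\\
\langle F,z\rangle=\int_\Omega uz+\int_\Gamma\alpha vz .
\end{gather*}
We give $V$ the equivalent norm $\|z\|_V=\langle Az,z\rangle^{1/2}$. By elliptic regularity for the Neumann problem,
\begin{equation}\label{ell}
\|z\|_{H^2(\Omega)}\le C(\|Bz\|+\|z\|),\qquad \|z\|_{H^2(\Omega)}\le C\|Az\|
\end{equation}
whenever $Bz$, respectively $Az$, lies in $L^2(\Omega)$. For the second inequality, note that the harmonic extension of $\alpha$ is bounded and belongs to $H^{3/2}(\Omega)\subset W^{1,3}(\Omega)$. As $V\subset L^6(\Omega)$, multiplication by this extension is bounded on $V$. Hence the Neumann datum satisfies $\|\alpha z\|_{H^{1/2}(\Gamma)}\le C\|z\|_V\le C\|Az\|$.

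The constants $C$ depend only on the data, and never on the controls. We always assume that
\begin{equation}\label{data}
\theta_0\in L^2(\Omega),\quad\theta_0>0\text{ a.e.},\quad\ln\theta_0\in L^1(\Omega),\quad\varphi_0\in V .
\end{equation}

\medskip
\noindent\textbf{Definition 2.1.} A \textit{solution} of \eqref{s1}--\eqref{s4}, or the \textit{state} of $(u,v)$, is a pair $(\theta,\varphi)$ with $\theta>0$ a.e. in $Q$ and
\begin{equation}\label{reg}
\begin{gathered}
\theta\in L^2(0,T;V)\cap H^1(0,T;V'),\qquad 1/\theta\in L^2(0,T;V),\\
\varphi\in L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega)),
\end{gathered}
\end{equation}
which satisfies \eqref{s4} and, a.e. in $(0,T)$,
\begin{equation}\label{weak}
\theta_t+\varphi_t+A\beta(\theta)=F,\qquad
\varphi_t+B\varphi+\varphi^3-\varphi=\frac1{\theta_c}-\frac1\theta .
\end{equation}
The spaces for $\theta$ and $\varphi$ in \eqref{reg} embed into $C([0,T];L^2(\Omega))$ and $C([0,T];V)$, respectively.

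\medskip
\noindent\textbf{Proposition 2.2.} \textit{Every $(u,v)\in K_1\times K_2$ has exactly one state, and the norms corresponding to \eqref{reg} are bounded by $C$.}

\medskip
\noindent\textbf{Proof.} We use a subdifferential formulation in the spirit of \cite{DKS}, and the following result \cite[Th\'eor\`eme~3.6]{Bre}. Let $\Psi:X\to[0,\infty]$ be convex and lower semicontinuous on a Hilbert space, let $\Psi(x_0)<\infty$, and let $f\in L^2(0,T;X)$. Then $x_t+\partial\Psi(x)\ni f$, $x(0)=x_0$, has a unique solution $x\in H^1(0,T;X)$, and
\begin{equation}\label{brezis}
\int_0^t\|x_t\|_X^2+2\Psi(x(t))\le2\Psi(x_0)+\int_0^t\|f\|_X^2 .
\end{equation}
Take $X=V'\times L^2(\Omega)$ with $\|(\theta,\varphi)\|_X^2=\|\theta+\varphi\|_{V'}^2+\|\varphi\|^2$. Put
\[
\Psi(\theta,\varphi)=\int_\Omega\Big(\frac{\theta^2}2-\ln\theta\Big)+\int_\Omega\Big(\frac{|\nabla\varphi|^2}2+\frac{\varphi^4}4\Big)
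\]
for pairs as in \eqref{data}, and $\Psi=\infty$ otherwise. Then $\|\theta\|^2+\|\varphi\|_V^2\le C(1+\Psi)$. The sublevel sets of $\Psi$ are weakly compact in $L^2(\Omega)\times V$, hence closed in $X$.

With $w=A^{-1}(y+z)$, the inclusion $(y,z)\in\partial\Psi(\theta,\varphi)$ says that $w$ and $w+z$ are $L^2$-subgradients of the two integrals. This means $w=\beta(\theta)$ and $w+z=B\varphi+\varphi^3$. So, for $g\in L^2(Q)$, the choice $f=(F-g,g)$ gives a unique solution of \eqref{s4} and
\begin{equation}\label{aux}
\theta_t+\varphi_t+A\beta(\theta)=F,\qquad\varphi_t+B\varphi+\varphi^3-\beta(\theta)=g .
\end{equation}
This is \eqref{weak} exactly when $g$ is a fixed point of $S(g)=1/\theta_c+\varphi-\theta$.

Denote by a bar the differences corresponding to two functions $g$. Test the differences of \eqref{aux} by $A^{-1}(\bar\theta+\bar\varphi)$ and $\bar\varphi$, and add. Since $\beta'\ge1$,
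\[
\frac12\frac d{dt}\|(\bar\theta,\bar\varphi)\|_X^2+\|\bar\theta\|^2\le(\bar g,\bar\varphi)\le\|\bar\varphi\|^2+\frac14\|\bar g\|^2 .
\]
Integration against $e^{-4t}$ gives $\int_0^Te^{-4t}(\|\bar\theta\|^2+\|\bar\varphi\|^2)\le\frac14\int_0^Te^{-4t}\|\bar g\|^2$. Thus $S$ is a contraction of $L^2(Q)$ for the weighted norm.

At the fixed point, $\|f\|_X^2=\|F\|_{V'}^2+\|g\|^2\le C(1+\Psi)$. By \eqref{brezis} and Gronwall's lemma, $\varphi$ is bounded in $L^\infty(0,T;V)$, $\varphi_t$ in $L^2(Q)$, and $\theta_t$ in $L^2(0,T;V')$. The first equation now bounds $\beta(\theta)$ in $L^2(0,T;V)$. The same follows for $\theta$, because $\beta^{-1}$ is Lipschitz on $\mathbb R$, and for $1/\theta=\theta-\beta(\theta)$. The second equation and \eqref{ell} bound $\varphi$ in $L^2(0,T;H^2(\Omega))$.\hfill$\square$

\medskip
\noindent\textbf{Theorem 2.3.} \textit{Assume in addition that}
\begin{equation}\label{data2}
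1/\theta_0\in L^\infty(\Omega),\qquad\varphi_0\in H^2(\Omega),\qquad\partial_\nu\varphi_0=0\text{ on }\Gamma .
\end{equation}
\textit{Then the states of all $(u,v)\in K_1\times K_2$ satisfy}
\begin{gather}
\|\varphi\|_{L^\infty(0,T;H^2(\Omega))}+\|\varphi\|_{L^\infty(Q)}\le C,\label{phi}\\
\|1/\theta\|_{L^\infty(Q)}\le C.\label{low}
\end{gather}

\paragraph{Proof of estimate \eqref{phi}.} This step is essentially as in \cite{CMR}. We have $\varphi_t+B\varphi=h$ with $h=\varphi-\varphi^3+1/\theta_c-1/\theta$. Since $\|\nabla(\varphi^3)\|\le3\|\varphi\|_{L^6}^2\|\nabla\varphi\|_{L^6}$, Proposition~2.2 bounds $h$ in $L^2(0,T;V)$. Expansion in eigenfunctions of $B$ gives
\[
\|B\varphi(t)\|^2\le\|B\varphi_0\|^2+\frac12\int_0^T\|\nabla h\|^2\le C,
\]
and we conclude by \eqref{ell} and $H^2(\Omega)\subset L^\infty(\Omega)$.

\paragraph{Proof of estimate \eqref{low}.} As $-1/\theta<0$, equation \eqref{s2} gives
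\[
\varphi_t-u\le G:=\Delta\varphi+\varphi-\varphi^3+1/\theta_c-u,
\]
and $G$ is bounded in $L^\infty(0,T;L^2(\Omega))$ by \eqref{phi}. Let $\delta>0$ be so small that $\delta\le\theta_0$ a.e. and $\beta(\delta)\le v_m$. For $0<k\le\delta$ put
\[
z=(k-\theta)^+\in L^2(0,T;V),\qquad m(k)=\sup_{0\le t\le T}|\{x\in\Omega:\theta(t,x)<k\}| .
\]
The constants below do not depend on $\delta$ or $k$. Where $\theta<k$, we have $\beta'(\theta)\ge\delta^{-2}$ in $Q$ and $v-\beta(\theta)\ge\beta(k)-\beta(\theta)\ge\delta^{-2}z$ on $\Sigma$. Testing the first equation in \eqref{weak} by $-z$ therefore yields
\[
\frac12\frac d{dt}\|z\|^2+\delta^{-2}\|z\|_V^2\le(G,z)\le C\|z\| .
\]
By the H\"older and Sobolev inequalities, $\|z\|^2\le Cm(k)^{2/3}\|z\|_V^2$. So, at almost every time at which $\frac d{dt}\|z\|^2>0$, we have
\[
\|z\|\le C\delta^2m(k)^{2/3}.
\]
Since $\|z\|^2$ is absolutely continuous and $z(0)=0$, this bound holds at all times. For $0<l<k$ we have $z>k-l$ where $\theta<l$, whence
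\[
(k-l)^2m(l)\le C_0\delta^4m(k)^{4/3}.
\]
Take $k_n=\frac\delta2(1+2^{-n})$ and $m_n=m(k_n)$. Then $m_0\le|\Omega|$ and $m_{n+1}\le16C_0\delta^24^nm_n^{4/3}$. Decrease $\delta$ so that $2^{10}C_0|\Omega|^{1/3}\delta^2\le1$. By induction, $m_n\le64^{-n}|\Omega|$. Hence $m(\delta/2)=0$, that is, $\theta\ge\delta/2$.\hfill$\square$

\section{Approximating control problem}

This section condenses the arguments for Theorem~2.3, Proposition~3.1 and Theorem~3.2 of \cite{CMR}. Assumption \eqref{data2} is not needed here.

\medskip
\noindent\textbf{Proposition 3.1.} \textit{Let $w_n=(u_n,v_n,\eta_n)\in\K$ converge weakly* to $w=(u,v,\eta)$. Then the states converge weakly in the spaces \eqref{reg}. Moreover, $\theta_n\to\theta$ strongly in $L^2(Q)$, $\varphi_n\to\varphi$ strongly in $L^2(0,T;V)$ and weakly* in $L^\infty(0,T;V)$, and}
\[
J(w)\le\liminf J(w_n),\qquad R(w)=\lim R(w_n).
\]

\noindent\textbf{Proof.} By Proposition~2.2 and the Aubin--Lions lemma, any subsequence of $(\theta_n,\varphi_n)$ has a further subsequence converging in the stated senses, and a.e. in $Q$, to some $(\theta,\varphi)$. Fatou's lemma applied to $\theta_n^{-2}$ shows that $\theta>0$ a.e. The sequences $1/\theta_n$ and $\varphi_n^3$ are bounded in $L^2(0,T;V)$ and $L^2(Q)$, so they converge weakly there to their a.e. limits. Thus \eqref{s4} and \eqref{weak} pass to the limit, and $(\theta,\varphi)$ is the state of $(u,v)$. By uniqueness the whole sequence converges. The assertions on $J$ and $R$ follow from the strong convergence of the states and the weak convergence of $\eta_n$ in $L^2(Q)$.\hfill$\square$

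\medskip
\noindent\textbf{Theorem 3.2.} \textit{Problems $(P)$ and $(P_\varepsilon)$ have solutions. If $w_n$ solves $(P_{\varepsilon_n})$ and $\varepsilon_n\to0$, then a subsequence of $(w_n)$ converges weakly*. Every such limit solves $(P)$, and the states converge as in Proposition~3.1.}

\medskip
\noindent\textbf{Proof.} The set $\K$ is weakly* sequentially compact, and the integrand of $R$ is nonnegative on it. By \eqref{graph}, the admissible set of $(P)$ is $\{R=0\}$. It is nonempty, as we may take $\eta=\sign(\theta-\theta_c)$. Both minima therefore exist by Proposition~3.1. Finally, $J(w_n)+\varepsilon_n^{-1}R(w_n)\le\min(P)$, so any weak* limit $w$ satisfies $R(w)=0$ and $J(w)\le\min(P)$.\hfill$\square$

\section{Optimality conditions}

From now on we assume \eqref{data} and \eqref{data2}.

\subsection{The dual system}

Let $\W$ be the Hilbert space of pairs $p,q\in L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega))$ such that
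\begin{equation}\label{bc}
\partial_\nu p+\alpha p=0,\quad\partial_\nu q=0\quad\text{on }\Sigma,\qquad p(T)=q(T)=0\quad\text{in }\Omega .
\end{equation}
For $b,c\in L^\infty(Q)$ define $\LL_{b,c}:\W\to L^2(Q)^2$ by
\[
\LL_{b,c}(p,q)=\big(-p_t-(1+b)\Delta p-bq,\ \ -q_t-\Delta q+cq-p_t\big).
\]

\medskip
\noindent\textbf{Proposition 4.1.} \textit{If $0\le b\le M$ and $|c|\le M$, then $\LL_{b,c}$ is an isomorphism and $\|\LL_{b,c}^{-1}\|\le C_M$.}

\medskip
\noindent\textbf{Proof.} Let $\LL_{b,c}(p,q)=(f,g)$, and let $\|\cdot\|_{(t)}$ be the norm of $L^2((t,T)\times\Omega)$. Multiply the first equation by $-\Delta p$. Since $\int_t^T(p_t,\Delta p)=\frac12\|p(t)\|_V^2\ge0$, we get
\begin{equation}\label{pest}
\|\Delta p\|_{(t)}\le\|f+bq\|_{(t)},\quad\text{and hence}\quad\|p_t\|_{(t)}\le(2+M)\|f+bq\|_{(t)} .
\end{equation}
Multiplying the second equation by $q$ then gives
\[
\tfrac12\|q(t)\|^2\le\|g-cq+p_t\|_{(t)}\|q\|_{(t)}\le C_M\big(\|f\|_{(0)}^2+\|g\|_{(0)}^2+\|q\|_{(t)}^2\big).
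\]
Gronwall's lemma bounds $q$ in $L^2(Q)$, and \eqref{pest} bounds $\Delta p$ and $p_t$. Multiplying the second equation by $-\Delta q$ bounds $\Delta q$, and then $q_t$, in the same way. By \eqref{ell},
\[
\|(p,q)\|_{\W}\le C_M\|\LL_{b,c}(p,q)\|_{L^2(Q)^2}.
\]
This estimate holds uniformly along the segment $\LL_{\tau b,\tau c}$, $0\le\tau\le1$. By the method of continuity \cite[Theorem~5.2]{GT}, $\LL_{b,c}$ is therefore onto if $\LL_{0,0}$ is. And $\LL_{0,0}$ is inverted by solving two backward heat equations with data in $L^2(Q)$, first for $p$ and then for $q$.\hfill$\square$

\medskip
\noindent\textbf{Proposition 4.2.} \textit{Let $(\theta,\varphi)$ and $(\theta^*,\varphi^*)$ be the states of $(u,v)$ and $(u^*,v^*)$ in $K_1\times K_2$, and set}
\begin{equation}\label{coef}
b=\frac1{\theta\theta^*},\qquad c=\varphi^2+\varphi\varphi^*+(\varphi^*)^2-1 .
\end{equation}
\textit{Then $\|\LL_{b,c}^{-1}\|\le C$ and, for all $(p,q)\in\W$,}
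\begin{equation}\label{dual}
\int_Q\LL_{b,c}(p,q)\cdot(\theta-\theta^*,\varphi-\varphi^*)=\int_Q(u-u^*)p+\int_\Sigma\alpha(v-v^*)p .
\end{equation}
\textit{Moreover,}
\begin{equation}\label{lip}
\|\theta-\theta^*\|_{L^2(Q)}+\|\varphi-\varphi^*\|_{L^2(Q)}\le C\big(\|u-u^*\|_{L^2(Q)}+\|v-v^*\|_{L^2(\Sigma)}\big).
\end{equation}

\noindent\textbf{Proof.} The first claim follows from Theorem~2.3 and Proposition~4.1. The differences $Y=\theta-\theta^*$ and $\Phi=\varphi-\varphi^*$ vanish at $t=0$. We have $1/\theta^*-1/\theta=bY$ and $\beta(\theta)-\beta(\theta^*)=(1+b)Y$. In particular $(1+b)Y\in L^2(0,T;V)$, and \eqref{weak} gives
\[
Y_t+\Phi_t+A\big((1+b)Y\big)=F(u-u^*,v-v^*),\qquad\Phi_t+B\Phi+c\Phi-bY=0 .
\]
Test by $p$ and $q$, add, and integrate by parts in time. As $A$ and $B$ are symmetric, $Ap=-\Delta p$ and $Bq=-\Delta q$, the result is \eqref{dual}. The choice $(p,q)=\LL_{b,c}^{-1}(Y,\Phi)$ gives \eqref{lip}.\hfill$\square$

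\subsection{Optimality conditions for $(P_\varepsilon)$}

\noindent\textbf{Theorem 4.3.} \textit{Assume \eqref{data} and \eqref{data2}. Let $\varepsilon>0$, and let $(u^*,v^*,\eta^*)$ be any solution of $(P_\varepsilon)$, with state $(\theta^*,\varphi^*)$. Then there is $\xi^*\in L^\infty(Q)$, with $\xi^*\in\partial j(\theta^*)$ a.e. in $Q$, for which the following holds. The system}
\begin{align}
p_t+\beta'(\theta^*)\Delta p+\frac q{(\theta^*)^2}&=-2\lambda_1(\theta^*-\theta_f)-\frac1\varepsilon(\xi^*-\eta^*),\label{d1}\\
q_t+\Delta q-\big(3(\varphi^*)^2-1\big)q+p_t&=-2\lambda_2(\varphi^*-\eta^*)\label{d2}
\end{align}
\textit{in $Q$, with the conditions \eqref{bc}, has a unique solution $(p,q)\in\W$. With}
\[
I_3=-2\lambda_2(\varphi^*-\eta^*)+\frac1\varepsilon(\theta_c-\theta^*),
\]
\textit{we have almost everywhere}
\begin{align}
u^*&=u_m\ \text{ where }p>0,& u^*&=u_M\ \text{ where }p<0&&\text{in }Q,\label{uopt}\\
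v^*&=v_m\ \text{ where }p>0,& v^*&=v_M\ \text{ where }p<0&&\text{on }\Sigma,\label{vopt}\\
\eta^*&=-1\ \text{ where }I_3>0,&\eta^*&=1\ \text{ where }I_3<0&&\text{in }Q.\label{eopt}
\end{align}
\textit{On the remaining sets, $u^*\in[u_m,u_M]$, $v^*\in[v_m,v_M]$ and $\eta^*\in[-1,1]$.}

\medskip
\noindent\textbf{Proof.} The state does not depend on $\eta$, and $\eta\mapsto J_\varepsilon(u^*,v^*,\eta)$ is a quadratic functional with gradient $I_3$ at $\eta^*$. Hence $\int_QI_3(\eta-\eta^*)\ge0$ on $K_{[-1,1]}$. For $\eta=-\sign I_3$ the integrand is nonpositive, so it vanishes a.e. This proves \eqref{eopt}. We keep $\eta=\eta^*$ from now on.

\paragraph{Choice of $\xi^*$.} Put
\[
I(\theta,\varphi,\xi)=\Big(2\lambda_1(\theta-\theta_f)+\frac1\varepsilon(\xi-\eta^*),\ 2\lambda_2(\varphi-\eta^*)\Big),
\]
and let $b^*=(\theta^*)^{-2}$, $c^*=3(\varphi^*)^2-1$. For $\xi$ in the set
\[
\Xi=\{\xi\in L^2(Q):\xi\in H(\theta^*)\text{ a.e. in }Q\}
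\]
let $(p^\xi,q^\xi)=\LL_{b^*,c^*}^{-1}I(\theta^*,\varphi^*,\xi)$. As $\beta'(\theta^*)=1+b^*$, this is the unique solution in $\W$ of \eqref{d1}--\eqref{d2} with $\xi$ in place of $\xi^*$. Define
\[
\Lambda(p;u,v)=\int_Q(u-u^*)p+\int_\Sigma\alpha(v-v^*)p .
\]
A continuous convex--concave function on a product of two nonempty bounded closed convex subsets of Hilbert spaces has a saddle point \cite[Chapter~VI, Proposition~2.1]{ET}. This applies to $\Lambda(p^\xi;u,v)$, which is continuous for the $L^2$ norms, affine in $(u,v)\in K_1\times K_2$, and affine in $\xi\in\Xi$. We obtain $\xi^*\in\Xi$ and $(\hat u,\hat v)\in K_1\times K_2$ such that
\begin{equation}\label{saddle}
\Lambda(p^\xi;\hat u,\hat v)\le\Lambda(p^{\xi^*};u,v)\quad\text{for all }\xi\in\Xi,\ (u,v)\in K_1\times K_2 .
\end{equation}
We shall find one $\xi\in\Xi$ that makes the left-hand side nonnegative.

\paragraph{The increment of the cost.} For $s\in(0,1]$ let $(\theta_s,\varphi_s)$ be the state of
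\[
(u_s,v_s)=(1-s)(u^*,v^*)+s(\hat u,\hat v),
\]
and let $b_s,c_s$ be the corresponding coefficients \eqref{coef}. Put $\xi_s=\sign(\theta_s-\theta_c)$, and define $(p_s,q_s)\in\W$ by
\begin{equation}\label{ps}
\LL_{b_s,c_s}(p_s,q_s)=I(\theta_s,\varphi_s,\xi_s).
\end{equation}
The integrand of $J_\varepsilon$ is convex in $(\theta,\varphi)$, and $I(\theta_s,\varphi_s,\xi_s)$ is a subgradient of it at $(\theta_s,\varphi_s)$. Optimality, convexity and \eqref{dual} give, in this order,
\begin{equation}\label{key}
\begin{aligned}
0&\le J_\varepsilon(u_s,v_s,\eta^*)-J_\varepsilon(u^*,v^*,\eta^*)\\
&\le\int_QI(\theta_s,\varphi_s,\xi_s)\cdot(\theta_s-\theta^*,\varphi_s-\varphi^*)=s\,\Lambda(p_s;\hat u,\hat v).
\end{aligned}
\end{equation}

\paragraph{Passage to the limit.} By \eqref{lip} and Theorem~2.3, as $s\to0$,
\[
(\theta_s,\varphi_s,b_s,c_s)\to(\theta^*,\varphi^*,b^*,c^*)\quad\text{strongly in }L^2(Q)^4 .
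\]
By Proposition~4.2, $(p_s,q_s)$ is bounded in $\W$. Along a sequence $s\to0$, it therefore converges weakly in $\W$, and $\xi_s$ converges weakly in $L^2(Q)$ to some $\xi$ with $|\xi|\le1$.

The product of a strongly and a weakly convergent sequence in $L^2(Q)$ converges weakly in $L^1(Q)$. Thus the equality $\xi_s(\theta_s-\theta_c)=j(\theta_s)$ passes to the limit, and $\xi\in\Xi$ by \eqref{graph}. For the same reason \eqref{ps} passes to the limit, so the weak limit of $(p_s,q_s)$ is $(p^\xi,q^\xi)$. Now \eqref{key} gives $\Lambda(p^\xi;\hat u,\hat v)\ge0$. By \eqref{saddle}, the function $p=p^{\xi^*}$ satisfies
\[
\int_Q(u-u^*)p+\int_\Sigma\alpha(v-v^*)p\ge0\quad\text{for all }(u,v)\in K_1\times K_2 .
\]
Take $u$ and $v$ equal to their lower bounds where $p>0$, and to their upper bounds elsewhere. Both integrands are then nonpositive, so they vanish a.e. Since $\alpha>0$, this is \eqref{uopt}--\eqref{vopt}.\hfill$\square$

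\end{document}
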